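\documentclass[leqno,12pt]{amsart}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{\indent\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\indent\bf Proposition}
\newtheorem{lemma}[theorem]{\indent\bf Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{\indent\bf Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\db}{\bar\partial}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The best weight-dependent constant]{On the best weight-dependent constant in the Ohsawa--Takegoshi $L^2$-extension theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{32A10, 32A36, 32U05.}
\keywords{Ohsawa--Takegoshi theorem, optimal estimate, Hartogs domain, convex duality}

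\begin{abstract}
For a domain in $\C$ with a fixed weight, we determine the best constant for which $L^2$-extension holds with every additional subharmonic weight. For a locally bounded subharmonic weight, this constant is strictly smaller than those obtained from Hosono's Hartogs domain and from deformation to the normal bundle, unless the weight is a convex function of the Green function plus a harmonic function. On the disc, our estimate gives the $L^2$-minimum extension for an open set of weights, with no symmetry assumed.
\end{abstract}
\maketitle

\section{Introduction}

The {\it Ohsawa--Takegoshi theorem} \cite{OT} extends holomorphic functions from a hyperplane section of a bounded pseudoconvex domain, with an $L^2$-estimate whose constant is the same for all plurisubharmonic weights. The best such constant was found by B\l ocki \cite{Blo} and Guan--Zhou \cite{GZ}; see \cite{BL} for another proof.

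Throughout, $\Omega\subset\C$ is a bounded domain containing $0$, $\Omega^*=\Omega\setminus\{0\}$, and $G=\log|z|^2-B$ is its negative Green function with pole $0$. We write $\partial=\partial/\partial z$ and $\db=\partial/\partial\bar z$, so that $\partial\db G=\pi\delta_0$. Lebesgue measure is omitted from integrals.

\begin{theorem}[\cite{Blo}, \cite{GZ}]\label{thm:opt}
Let $D\subset\Omega\times\C^n$ be bounded and pseudoconvex, $\psi\in PSH(D)$, and $D_z=\{w:(z,w)\in D\}$. Every $f\in\mathcal O(D_0)$ with $\int_{D_0}|f|^2e^{-\psi}<\infty$ has an extension $F\in\mathcal O(D)$ with
$$\int_D|F|^2e^{-\psi}\le\pi e^{B(0)}\int_{D_0}|f|^2e^{-\psi}.$$
\end{theorem}

For $n=0$, the last integral means the value at $0$. Given a weight $\varphi$ on $\Omega$, put
$$m(\varphi)=\inf\Big\{\int_\Omega|f|^2e^{-\varphi}: f\in\mathcal O(\Omega),\ f(0)=1\Big\}.$$
Hosono sharpened Theorem \ref{thm:opt} by letting the constant depend on the weight.

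\begin{theorem}[\cite{Hos}]\label{thm:hos}
Let $\varphi$ be subharmonic with $\varphi(0)=0$, and let $\widetilde\Omega=\{(z,w)\in\Omega\times\C:|w|^2<e^{-\varphi(z)}\}$. Let $\widetilde G$ be a negative plurisubharmonic function on $\widetilde\Omega$ with $\log|z|^2-\widetilde B\le\widetilde G\le\log|z|^2+\widetilde A$, where $\widetilde A,\widetilde B$ are continuous. Then
$$m(\varphi)\le\int_{|w|<1}e^{\widetilde B(0,w)}.$$
If $\widetilde\Omega$ is strictly pseudoconvex, the right-hand side can be made smaller than $\pi e^{B(0)}$.
\end{theorem}

Hosono showed that this bound recovers $m(\varphi)$ for radial weights on the unit disc $\D$. He left open whether it does so in general, even for strictly pseudoconvex $\widetilde\Omega$. Kikuchi \cite{Kik} carried the construction to higher dimensions. Other improvements of Theorem \ref{thm:opt} under curvature assumptions, and results on its equality case, are in \cite{GM}, \cite{XZ}, \cite{LX}, \cite{Ina} and \cite{Ina2}.

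The strongest general method known to us is that of He, Testorf and Wang \cite{HTW}. It bounds an extension by an integral over the normal bundle against an $S^1$-symmetrization of the weight (cf.\ \cite{WN}). For $\varphi$ as in Theorem \ref{thm:hos}, this symmetrization is described by Hele-Shaw envelopes (cf.\ \cite{RW}). For $t\ge0$ and $x<0$, put
\begin{gather*}
\varphi_t=\sup\{\phi\in SH(\Omega):\phi+tG\le\varphi\text{ on }\Omega^*\},\qquad
\Phi(z,x)=\sup_{t\ge0}\,(\varphi_t(z)+tx),\\
H(\varphi)=\pi e^{B(0)}\int_{-\infty}^0e^{x-\Phi(0,x)}\,dx .
\end{gather*}
The symmetrized weight is $\Phi(0,\log|\xi|^2-B(0))$, and $H(\varphi)$ is the corresponding integral. We regard the bound $m(\varphi)\le H(\varphi)$ as known.

Hosono's bound and $H(\varphi)$ remain valid when a subharmonic function vanishing at $0$ is added to the weight. We find the best bound with this property.

Let $\varphi$ be upper semicontinuous on $\Omega$ and finite almost everywhere, and put $k=e^{\varphi}/|z|^2$. For $0<C<\infty$, we call a pair of functions $\tau,\beta\in L^1_{\rm loc}(\Omega)$ {\it $C$-admissible} if $0\le\tau\le k$, $\partial\tau\in L^1_{\rm loc}(\Omega^*)$,
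$$R:=\frac{|\beta|^2}{\tau}+\frac{|\beta-\partial\tau|^2}{k-\tau}\in L^1_{\rm loc}(\Omega),$$
and, in the sense of distributions on $\Omega$,
\begin{equation}\label{eq:adm}
-\partial\db\tau+2\re\db\beta\ \ge\ R+\frac{\pi^2}{C}\,\delta_0 .
\end{equation}
Here $\beta$ is complex-valued, $0/0=0$, and $a/0=\infty$ for $a>0$. Let $C(\varphi)$ be the infimum of those $C$ for which a $C$-admissible pair exists, with $\inf\emptyset=\infty$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\varphi$ be upper semicontinuous on $\Omega$ and finite almost everywhere.
\begin{itemize}
\item[(1)] If $C(\varphi)<\infty$, then for all $D,\psi,f$ as in Theorem \ref{thm:opt} there is an extension $F\in\mathcal O(D)$ of $f$ with
$$\int_D|F|^2e^{-\varphi(z)-\psi}\le C(\varphi)\int_{D_0}|f|^2e^{-\psi}.$$
In particular, $m(\varphi)\le C(\varphi)$.
\item[(2)] No constant smaller than $C(\varphi)$ has this property, even for $n=0$ and $D=\Omega$.
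\item[(3)] If $\varphi$ is subharmonic and $\varphi(0)=0$, then for every $\widetilde B$ as in Theorem \ref{thm:hos},
$$C(\varphi)\le H(\varphi)\le\int_{|w|<1}e^{\widetilde B(0,w)}.$$
If $\varphi$ is also locally bounded, then $C(\varphi)=H(\varphi)$ if and only if
\begin{equation}\label{eq:rigid}
\varphi=\chi(G)+h,\qquad \chi\text{ convex and nondecreasing},\quad h\text{ harmonic}.
\end{equation}
\end{itemize}
\end{theorem}

Thus, for every locally bounded subharmonic weight not of the form \eqref{eq:rigid}, the estimate (1) is strictly sharper than Theorem \ref{thm:hos}, even after optimizing over $\widetilde G$. This answers Hosono's question in the negative; Example \ref{ex} has $\widetilde\Omega$ strictly pseudoconvex. The new estimate, on the other hand, is exact on open sets of weights.

\begin{theorem}\label{thm:open}
Let $\Omega=\D$, $a\ge0$ and $0<\gamma<1$. If $\varphi=-a\log(1-|z|^2)+p$, where $p$ is real and has sufficiently small norm in the H\"older space $C^\gamma(\overline\D)$, then $C(\varphi)=m(\varphi)$.
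\end{theorem}

The equality $C(\varphi)=m(\varphi)$ does not always hold. It fails for $\varphi=0$ on an annulus, by (3) and the equality case of the Suita conjecture \cite{GZ}. Also, our $\varphi$ depends on one variable, and we claim no improvement of \cite{Kik} or \cite{HTW} in higher codimension.

Part (1) uses the twisted Bochner--Kodaira identity in the dual form of Berndtsson \cite{Ber96}. The classical twist is the case $\beta=0$. The auxiliary weights of \cite{Blo} and \cite{GZ} correspond to $\beta=\tau\partial\theta$ with $\theta$ real, and $k$ is a non-radial version of the denominators of McNeal--Varolin \cite{MV}. Part (2) says that the method loses nothing once $\beta$ is arbitrary. Its proof imitates negative curvature by subharmonic weights with many logarithmic poles. For (3), we compute a remainder term in the bound $H(\varphi)$.

We prove Theorem \ref{thm:main} in \S\ref{sec:main}. In \S\ref{sec:radial} we prove Theorem \ref{thm:open}, and show that the Guan--Zhou condition on radial weights, in non-strict form, is also necessary.

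\section{Proof of the Main Theorem}\label{sec:main}

\subsection{The best constant}
A {\it triple} $(\rho,P,E)$ consists of $\rho\in C_c^\infty(\Omega)$ and $P,E\in C_c^\infty(\Omega^*)$, with $\rho$ and $E$ real. We associate with it
$$Q=\db\rho-P,\qquad N=E+\partial\db\rho-2\re\partial P,$$
and call it {\it positive} if both matrices
$$M_1=\begin{pmatrix}\rho&P\\ \bar P&E\end{pmatrix},\qquad M_2=\begin{pmatrix}\rho&Q\\ \bar Q&N\end{pmatrix}$$
are everywhere positive semidefinite.

Let $h(a,b)=\sum h_{ij}(z)a_i\bar b_j$ be a smooth Hermitian form and $u$ a smooth vector-valued function. If
\begin{equation}\label{eq:triple}
\rho=h(u,u),\qquad P=h(\db u,u),\qquad E=h(\db u,\db u),
\end{equation}
then differentiation gives
\begin{equation}\label{eq:QN}
Q=h(u,\partial u)+h_{\bar z}(u,u),\qquad N=h(\partial u,\partial u)+2\re h_z(u,\partial u)+h_{z\bar z}(u,u).
\end{equation}
In the scalar case $h=e^\psi$, with $\partial_\psi u=\partial u+u\,\partial\psi$, this reads
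\begin{equation}\label{eq:BK}
Q=u\,\overline{\partial_\psi u}\,e^\psi,\qquad N=(|\partial_\psi u|^2+|u|^2\partial\db\psi)e^\psi .
\end{equation}
A {\it test pair} $(u,\psi)$ consists of $u\in C_c^\infty(\Omega)$, holomorphic near $0$, and a smooth subharmonic function $\psi$ defined near $\operatorname{supp}u$. By \eqref{eq:BK}, it defines a positive triple. We put $\mathcal E(u,\psi)=\int k|\db u|^2e^\psi$.

\begin{proposition}\label{prop:equiv}
For $0<C<\infty$, the following are equivalent.
\begin{itemize}
\item[(a)] There is a $C$-admissible pair.
\item[(b)] $\pi^2\rho(0)\le C\int kE$ for every positive triple.
\item[(c)] $\pi^2|u(0)|^2e^{\psi(0)}\le C\,\mathcal E(u,\psi)$ for every test pair.
\item[(d)] For every $\psi\in SH(\Omega)$ with $\psi(0)>-\infty$, there is $f\in\mathcal O(\Omega)$ with $f(0)=1$ and $\int|f|^2e^{-\varphi-\psi}\le Ce^{-\psi(0)}$.
\item[(e)] The extension property in Theorem \ref{thm:main} (1) holds with the constant $C$.
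\end{itemize}
\end{proposition}

The key step is that (d) controls weights which are not subharmonic.

\begin{lemma}\label{lem:poles}
Assume (d). Let $\psi\in C^\infty(\Omega)$ be real, and let $0\le\nu\in C_c^\infty(\Omega^*)$ satisfy $\partial\db\psi+\nu\ge0$. Then, for every $u\in C_c^\infty(\Omega)$ holomorphic near $0$,
$$\pi^2|u(0)|^2e^{\psi(0)}\le C\int k\,(|\db u|^2+\nu|u|^2)\,e^\psi .$$
\end{lemma}

\begin{proof}
Take a square grid of side $\delta$. Let $S_i$ be the squares with $\alpha_i:=\pi^{-1}\int_{S_i}\nu>0$, and let $a_i$ be their centers. For small $\delta$, these squares lie in a fixed compact subset of $\Omega^*$, and $\alpha_i=O(\delta^2)$ is less than $1$. Put
\begin{gather*}
\Lambda(z)=\frac1\pi\int\log|z-\zeta|^2\,\nu(\zeta)-\sum_i\alpha_i\log|z-a_i|^2,\\
p(z)=\prod_i\Big(1-\frac z{a_i}\Big),\qquad \omega(z)=\prod_i\min\Big(1,\frac{2|z-a_i|}{\delta}\Big)^{2\alpha_i}.
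\end{gather*}
As $\delta\to0$, the function
$$\Lambda(z)+\log\omega(z)=\frac1\pi\sum_i\int_{S_i}\log\frac{|z-\zeta|^2}{\max(|z-a_i|,\delta/2)^2}\,\nu(\zeta)$$
tends to $0$ uniformly. Indeed, the squares with $|z-a_i|\le2\delta$ contribute $O(\delta^2)$. Each other square contributes $O(\delta^3/|z-a_i|)$, and these terms sum to $O(\delta)$.

The function $\psi+\Lambda+\log|p|^2$ is subharmonic, since applying $\partial\db$ gives $\partial\db\psi+\nu+\pi\sum(1-\alpha_i)\delta_{a_i}$. Let $f$ be given by (d) for this weight. Then $f_1=f/p$ has at most simple poles at the $a_i$, $f_1(0)=1$, and
$$\int|f_1|^2\,\omega\, e^{-\varphi-\psi}\le(C+o(1))e^{-\psi(0)}.$$
Since $\omega(a_i)=0$, these poles give no boundary terms in Stokes' formula. Hence $\int z^{-1}f_1\,\db(u\omega)=-\pi u(0)$, and the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:CS}
\pi^2|u(0)|^2e^{\psi(0)}\le(C+o(1))\int k\Big(|\db u|^2+2|u\,\db u||\db\omega|+|u|^2\frac{|\db\omega|^2}{\omega}\Big)e^\psi .
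\end{equation}
On the disjoint discs $U_i=\{|z-a_i|<\delta/2\}$ we have $|\db\omega|=\alpha_i\omega/|z-a_i|$, and elsewhere $\omega=1$. Therefore
$$\int_{U_i}|\db\omega|\le\pi\alpha_i\delta,\qquad \int_{U_i}\frac{|\db\omega|^2}{\omega}=\pi\alpha_i=\int_{S_i}\nu .$$
So the middle term in \eqref{eq:CS} tends to $0$, and $|\db\omega|^2/\omega\to\nu$ weakly as measures. Since $k|u|^2e^\psi$ is upper semicontinuous on $\Omega^*$, taking the upper limit proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:equiv}]
The implications (b)$\Rightarrow$(c) and (e)$\Rightarrow$(d) are trivial.

\smallskip
(a)$\Rightarrow$(b). Put $\sigma=k-\tau$ and $\alpha=\beta-\partial\tau$. The definitions of $Q,N$ and integration by parts give
$$\int kE=\langle-\partial\db\tau+2\re\db\beta,\rho\rangle+\int\big(\tau N+2\re(\beta Q)\big)+\int\big(\sigma E+2\re(\alpha P)\big).$$
Since $|Q|^2\le\rho N$ and $|P|^2\le\rho E$, the last two integrals sum to at least $-\int R\rho$. Now apply \eqref{eq:adm}.

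\smallskip
(b)$\Rightarrow$(e) and (c)$\Rightarrow$(d). Let $K_z$ be the Bergman kernel of $D_z$ with weight $e^{-\psi(z,\cdot)}$; for $n=0$ it is $e^{\psi(z)}$. Given $w_1,\dots,w_l\in\C^n$, put $\Omega_i=\{z:(z,w_i)\in D\}$ and $h_{ij}(z)=K_z(w_i,w_j)$ on $\Omega_i\cap\Omega_j$. Thus $h(s,s)$ is the squared norm of the functional $g\mapsto\sum s_ig(w_i)$ on the Bergman space of $D_z$.

For holomorphic $s$, the function $\log h(s,s)$ is subharmonic (possibly $-\infty$). This is a form of Berndtsson's theorem \cite{Ber06}, and we recall the argument of \cite{GZ}. Upper semicontinuity follows from Montel's theorem and Fatou's lemma. Extend an extremal function of norm $1$ on $D_{z_0}$ over a small disc centered at $z_0$ by Theorem \ref{thm:opt}. The extension $g$ satisfies
$$\log\Big|\sum s_i(z)g(z,w_i)\Big|^2\le\log h(s,s)(z)+\log\|g(z,\cdot)\|^2 .$$
The left-hand side is subharmonic and equals $\log h(s,s)$ at $z_0$. The last term has nonpositive mean over the disc by Jensen's inequality. This gives the sub-mean value inequality.

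Let $u_i\in C_c^\infty(\Omega_i)$ be holomorphic near $0$, and let $h^\eps_{ij}$ be the convolution of $h_{ij}$ with a radial mollifier. For small $\eps$, formula \eqref{eq:triple} with $h^\eps$ defines a triple. We check that it is positive at a point $z_0$, keeping only the indices with $z_0\in\operatorname{supp}u_i$. Clearly $M_1\ge0$. Put $s(z)=u(z_0)+\partial u(z_0)(z-z_0)$. By \eqref{eq:QN}, at $z_0$ the numbers $\rho,Q,N$ are the values of $h^\eps(s,s)$, $\db h^\eps(s,s)$, $\partial\db h^\eps(s,s)$. The function $h^\eps(s,s)$ is an average of log-subharmonic functions, hence log-subharmonic, and so $M_2\ge0$.

Apply (b), use $h^\eps(0)\ge h(0)$, and let $\eps\to0$. We get
\begin{equation}\label{eq:dual}
\pi^2h(u,u)(0)\le C\int k\,h(\db u,\db u).
\end{equation}
For $n=0$ the triple comes from the test pair $(u,\log h^\eps)$, so (c) suffices here.

In $L^2(D,e^{-\varphi-\psi})$, consider the linear space of all functions
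$$S_u(z,w)=\frac{e^{\varphi(z)}}{\bar z}\sum_i\overline{\db u_i(z)}\,K_z(w,w_i),$$
where $l$, $w_i$ and $u_i$ vary. We have $\|S_u\|^2=\int k\,h(\db u,\db u)$. By \eqref{eq:dual} and the Riesz representation theorem, the closure of this space contains a function $F$ with $\|F\|^2\le C\int_{D_0}|f|^2e^{-\psi}$ and $\langle F,S_u\rangle=-\pi\sum u_i(0)f(w_i)$. As a limit of functions $S_u$, it can be taken holomorphic in $w$ for almost every $z$. With $l=1$, we obtain
$$\int F(z,w)\frac{\db u(z)}{z}=-\pi u(0)f(w)$$
for every $w$ and every $u$ as above. By Fubini's theorem, $F$ is weakly holomorphic off $\{z=0\}$. Being locally square integrable, it agrees with a holomorphic function on $D$ on almost every fiber. Cauchy's formula then shows that this function extends $f$.

\smallskip
(d)$\Rightarrow$(b). Take a positive triple and put $\rho_\eps=\rho+\eps$. Solve $\db\theta=P/\rho_\eps$ on $\C$, and put
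$$\psi=\log\rho_\eps-2\re\theta,\qquad \nu=\rho_\eps^{-1}\big(E-|P|^2/\rho_\eps\big)\ge0 .$$
For $u=e^\theta$ and $h=e^\psi$, formula \eqref{eq:triple} gives $(\rho_\eps,P,E-\rho_\eps\nu)$. Hence \eqref{eq:BK} gives
$$\rho_\eps(\partial\db\psi+\nu)=N-|Q|^2/\rho_\eps\ge0 .$$
Let $\kappa\in C_c^\infty(\Omega)$ equal $1$ near $0$ and near the support of the triple. Lemma \ref{lem:poles}, applied to $\kappa e^\theta$, yields $\pi^2\rho_\eps(0)\le C\int k(E+\eps|\db\kappa|^2)$. Let $\eps\to0$.

\smallskip
(b)$\Rightarrow$(a). We use the extension theorem of M.~Riesz: if every element of an ordered real vector space is dominated by an element of a given subspace, then each positive linear functional on the subspace has a positive linear extension.

Let $\mathcal W$ be the space of pairs of continuous Hermitian $2\times2$ matrix functions with compact support in $\Omega$, such that all entries of the first matrix except the upper left one vanish near $0$. Order it by pointwise semidefiniteness. The pairs $(M_1,M_2)$ coming from triples form a subspace.

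Given an element of $\mathcal W$, choose $\kappa\in C_c^\infty(\Omega)$ equal to $1$ near $0$ and near its support. To the triple of the test pair $(\kappa,|z|^2)$ add $(0,0,E_0)$, where $E_0\ge0$ is positive on a sufficiently large compact subset of $\Omega^*$. On the support of the given element, $M_1=\operatorname{diag}(e^{|z|^2},E_0)$ and $M_2$ is positive definite. So a large multiple of $(M_1,M_2)$ dominates that element.

By (b), the functional $\int kE-\pi^2\rho(0)/C$ therefore has a positive extension to $\mathcal W$. Representing it by measures, we get for all triples
\begin{align*}
\int kE-\frac{\pi^2}C\rho(0)={}&\int\rho\,da+2\re\int P\,d\alpha+\int E\,d\sigma\\
&+\int\rho\,db+2\re\int Q\,d\beta+\int N\,d\tau .
\end{align*}
Here $a\ge0$, $b$, $\beta$, $\tau$ are Radon measures on $\Omega$, and $\alpha,\sigma$ are Radon measures on $\Omega^*$. The matrix measures $\left(\begin{smallmatrix}a&\bar\alpha\\ \alpha&\sigma\end{smallmatrix}\right)$ on $\Omega^*$ and $\left(\begin{smallmatrix}b&\bar\beta\\ \beta&\tau\end{smallmatrix}\right)$ on $\Omega$ are positive semidefinite. Varying $E$, $P$ and $\rho$ separately gives
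\begin{gather*}
\sigma+\tau=k,\qquad \alpha=\beta-\partial\tau\qquad\text{on }\Omega^*,\\
-\partial\db\tau+2\re\db\beta=a+b+\frac{\pi^2}C\delta_0\qquad\text{on }\Omega .
\end{gather*}
Testing the last identity on $|z|^2\kappa(z/r)$ and letting $r\to0$ shows $\tau(\{0\})=0$. Thus $\tau$ and $\sigma$ are absolutely continuous, and by semidefiniteness so are $\beta$ and $\alpha$. The densities of the two matrix measures are semidefinite almost everywhere, whence $R\le a+b$. So $(\tau,\beta)$ is $C$-admissible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (1) and (2)]
If (c) holds for some $C$, then there is a least such $C$, and it is positive. By Proposition \ref{prop:equiv}, it equals $C(\varphi)$ and is also the least constant in (d) and in (e). If (c) holds for no $C$, then neither does (d).
\end{proof}

\subsection{Comparison with the earlier constants}
Now let $\varphi$ be subharmonic with $\varphi(0)=0$. We first record the properties of $\Phi$.

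The envelope $\varphi_t$ is subharmonic, since its upper regularization is a competitor, and $\varphi\le\varphi_t\le\varphi-tG$ on $\Omega^*$. It increases with $t$, and it is right-continuous in $t$ because the decreasing limit is a competitor. Hence $\varphi_t(z)$ is jointly upper semicontinuous.

The functions $\varphi_t/t$, $t\ge1$, are locally uniformly bounded above. Their regularized upper limit $\phi$ as $t\to\infty$ satisfies $\phi+G\le0$, so $\phi\le0$ by the extremal property of $G$. By Hartogs' lemma, $\varphi_t+tx\to-\infty$ locally uniformly on $\Omega\times(-\infty,0)$. It follows that $\Phi$ is upper semicontinuous and that $\Phi(z,\zeta+\bar\zeta)$ is plurisubharmonic. Moreover, $\Phi$ is convex and nondecreasing in $x$, and
$$\Phi\ge\varphi,\qquad \Phi(z,G(z))=\varphi(z)\quad(z\ne0).$$

\begin{lemma}\label{lem:hos}
For every $\widetilde B$ as in Theorem \ref{thm:hos}, we have $H(\varphi)\le\int_{|w|<1}e^{\widetilde B(0,w)}$.
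\end{lemma}

\begin{proof}
Put $\Gamma(z,s)=\max_{|w|^2=e^s}\widetilde G(z,w)$ for $s<-\varphi(z)$. It is convex and nondecreasing in $s$, and $\Gamma(z,-\infty)=\widetilde G(z,0)\le G(z)$. For $t>0$, Kiselman's minimum principle \cite{Kis} shows that $\ell_t=\inf_s(t\Gamma(\cdot,s)-s)$ is subharmonic or identically $-\infty$. Also $\ell_t\le\varphi$, and $\ell_t\le t\log|z|^2+O(1)$ near $0$. Hence $\ell_t-tG\le\varphi_t$.

Let $x<0$ and $0<|w|<1$ satisfy $\widetilde B(0,w)<x+B(0)$, and put $s=\log|w|^2$. For small $z\ne0$ we have $\Gamma(z,s)-G(z)>-x>0$. So a supporting line of $\Gamma(z,\cdot)$ at $s$ has a positive slope $1/t$. For this $t$ we have $\ell_t(z)=t\Gamma(z,s)-s$, and thus
$$\Phi(z,x)\ge\ell_t(z)-tG(z)+tx\ge-s .$$
By upper semicontinuity, $|w|^2\ge e^{-\Phi(0,x)}$. Since $\Phi(0,x)\ge0$, it follows that $\{|w|<1:\widetilde B(0,w)\ge x+B(0)\}$ has area at least $\pi e^{-\Phi(0,x)}$. Multiply by $e^{x+B(0)}$ and integrate over $x<0$.
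\end{proof}

We need an integrated form of \eqref{eq:BK}. For a real function $J$, put
$$q_J(v)=J|\db v|^2+2\re(J_z\,\bar v\,\db v)+J_{z\bar z}|v|^2 .$$
Suppose that $0\le J\in W^{1,1}_{\rm loc}$ and $\partial\db J=-\pi c\,\delta_0+J_{z\bar z}$, with $J_{z\bar z}\in L^1_{\rm loc}$. Multiply the formula for $N$ in \eqref{eq:BK} by $J$ and integrate by parts. For smooth subharmonic $\psi$, we obtain
\begin{equation}\label{eq:twist}
\pi c\,|v(0)|^2e^{\psi(0)}+\int J|\partial_\psi v|^2e^\psi\le\int q_J(v)\,e^\psi .
\end{equation}
This holds for $v\in C_c^\infty$, and by approximation for $v\in C^1_c$.

Assume now that $\varphi$ is locally bounded. Put
$$g(z,x)=e^{x+B(z)-\Phi(z,x)},\qquad T(z,x)=\int_x^0g(z,s)\,ds,\qquad I(z)=T(z,G(z)).$$
Then $g(z,G(z))=1/k(z)$ and $\pi I(0)=H(\varphi)$. For a test pair $(u,\psi)$, put
$$v=\frac uI,\qquad y(z,x)=\frac{\db\big(v\,T(\cdot,x)\big)(z)}{g(z,x)},\qquad d=\mathcal E(u,\psi)-\frac{\pi^2}{H(\varphi)}|u(0)|^2e^{\psi(0)} .$$
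Below, $A$ denotes positive constants independent of the test pair.

\begin{lemma}\label{lem:rem}
Each function $-\log T(\cdot,x)$ is subharmonic and locally bounded, and $I\in W^{1,1}_{\rm loc}(\Omega^*)$. If $K\subset\Omega^*$ is compact and $x_1,x_2\in(\max_KG,0)$, then
$$\int_K\big(|\partial_\psi v|^2+|y(\cdot,x_1)-y(\cdot,x_2)|^2\big)e^\psi\le A\,d .$$
In particular, $d\ge0$.
\end{lemma}

\begin{proof}
We work on a domain $\Omega'\Subset\Omega$ containing $0$, $K$ and $\operatorname{supp}u$. Let $\Phi_j$ be the convolution of $\Phi(z,x-2/j)$ with a product of radial mollifiers of radius $1/j$. It is smooth on $\Omega'\times(-\infty,0]$, with bounded derivatives. We first compute with $\Phi_j$ in place of $\Phi$, omitting the index. The computation is of the kind used for Pr\'ekopa-type theorems (cf.\ \cite{Ber98}).

Let primes denote $x$-derivatives, and put $\theta=-\log g$ and $\mu=\db v-v\theta_{\bar z}$. Then $y(z,0)=0$, $y'=\theta'y-\mu$ and $\mu'=-v\theta'_{\bar z}$. Consequently,
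\begin{align*}
(g|y|^2)''&=g\big(|\mu|^2+|y'|^2+\theta''|y|^2+2\re(\theta'_{\bar z}v\bar y)\big),\\
q_g(v)&=g\big(|\mu|^2-\theta_{z\bar z}|v|^2\big).
\end{align*}
Since $\theta(z,\zeta+\bar\zeta)$ is plurisubharmonic, we get
\begin{equation}\label{eq:point}
q_g(v)+g|y'|^2\le(g|y|^2)'' .
\end{equation}
This holds for any differentiable $v(z)$, with $y=\db(vT)/g$. For the choice $v=1/T(\cdot,x)$, the function $y$ vanishes at both $x$ and $0$, so integration over $(x,0)$ gives $q_T(1/T)\le0$. That is, $TT_{z\bar z}\le|T_z|^2$, and $-\log T(\cdot,x)$ is subharmonic.

Return to $v=u/I$ and put $J(z)=\int_G^0(x-G)g\,dx$. Write $g_*,y_*$ for the values of $g,y$ at $x=G(z)$. Since $G$ is harmonic off $0$, we have there
\begin{gather*}
q_J(v)=\int_G^0(x-G)q_g(v)\,dx-2g_*\re(G_z\bar v\,y_*)+g_*|G_zv|^2,\\
\int_G^0(x-G)(g|y|^2)''dx=g_*|y_*|^2,\qquad \db u=g_*(y_*-vG_{\bar z}).
\end{gather*}
With \eqref{eq:point}, these identities give
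$$q_J(v)+\int_G^0(x-G)g|y'|^2dx\le\frac{|\db u|^2}{g_*}.$$
Replacing the lower limit $G$ by $-\infty$ changes $I$ and $J$ by functions whose derivatives of order $l\le2$ are $O(|z|^{2-l})$. Hence $I\in C^1$, and \eqref{eq:twist} applies with $c=I(0)$. We obtain
\begin{equation}\label{eq:smooth}
\int\Big(J|\partial_\psi v|^2+\int_G^0(x-G)g|y'|^2dx\Big)e^\psi\le\int\frac{|\db u|^2}{g_*}e^\psi-\frac{\pi}{I(0)}|u(0)|^2e^{\psi(0)} .
\end{equation}

We now restore the index and let $j\to\infty$. The $\Phi_j$ are uniformly bounded below, and uniformly bounded above on $\Omega'\times(-\infty,x]$ for each $x<0$. They tend to $\Phi$ in $W^{1,1}_{\rm loc}$. They also converge pointwise, because $\Phi$ is subharmonic in $z$ and locally uniformly Lipschitz in $x$. So the right-hand side of \eqref{eq:smooth} tends to $d$, and $T_j\to T$ pointwise.

The function $T$ is lower semicontinuous by Fatou's lemma, so $-\log T(\cdot,x)$ is subharmonic. Subharmonic functions converging in $L^1_{\rm loc}$ converge in $W^{1,1}_{\rm loc}$. Therefore $T_j(\cdot,x)\to T(\cdot,x)$ in $W^{1,1}_{\rm loc}$. Writing $I_j=T_j(\cdot,x_1)+\int_G^{x_1}g_j\,dx$, we see that $I_j\to I$ in $W^{1,1}$ near $K$. Along a subsequence, $\partial_\psi v_j$, $y_j(\cdot,x_1)$ and $y_j(\cdot,x_2)$ thus converge almost everywhere on $K$.

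For $z\in K$ and $x$ between $x_1$ and $x_2$, both $J_j$ and $(x-G)g_j$ have positive lower bounds independent of large $j$. The Cauchy--Schwarz inequality in $x$ and Fatou's lemma finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (3)]
Write $H=H(\varphi)$. For locally bounded $\varphi$, the inequality $d\ge0$ is condition (c) with $C=H$, so $C(\varphi)\le H$. In general, apply this to $\max(\varphi,-j)$, note that $H(\max(\varphi,-j))\le H$, and pass to the limit in (c). With Lemma \ref{lem:hos}, this proves the two inequalities. From now on, $\varphi$ is locally bounded.

Suppose first that \eqref{eq:rigid} holds, normalized by $h(0)=0$. If $tx+c$ is a supporting line of $\chi$, then $h+c\le\varphi_t$. Hence $\Phi(0,\cdot)\ge\chi$, and $H\le\pi e^{B(0)}\int e^{x-\chi}dx$.

Let $G_1=\log|z|^2-B_1\ge G$ be the Green function of a smoothly bounded domain $\Omega_1\Subset\Omega$ containing $0$. For real $\omega\in C_c^\infty(-\infty,0)$, apply (c) to $u=\int_{G_1}^0\omega\,dx$ and $\psi=B_1-h$. Since $ke^\psi\le e^{\chi(G_1)-G_1}$, the coarea formula gives
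$$\pi e^{B_1(0)}\Big(\int\omega\,dx\Big)^2\le C(\varphi)\int\omega^2e^{\chi-x}dx .$$
Letting $\omega\to e^{x-\chi}$ and $\Omega_1\uparrow\Omega$, we get $C(\varphi)\ge H$.

It remains to show that either $C(\varphi)<H$ or \eqref{eq:rigid} holds. Write $y(\cdot,x)=r_x\db v+b_xv$, where $r_x=(T/g)(\cdot,x)$ and $b_x=(T_{\bar z}/g)(\cdot,x)$. Bounded subharmonic functions have locally square integrable gradients, so $b_x\in L^2_{\rm loc}$. Since $\Phi$ is nondecreasing in $x$, we have $0<r_x\le e^{-x}-1$.

Given a compact set $K\subset\Omega^*$, fix $x_1\in(\max_KG,0)$. Then fix $x_2$ so close to $0$ that $r_{x_1}-r_{x_2}$ has a positive lower bound on $K$. Lemma \ref{lem:rem} gives
\begin{equation}\label{eq:grad}
\int_K\big(|\partial_\psi v|^2+|\db v+\gamma v|^2\big)e^\psi\le Ad,\qquad \gamma=\frac{b_{x_1}-b_{x_2}}{r_{x_1}-r_{x_2}}\in L^2(K).
\end{equation}
Put $s_x=b_x-\gamma r_x$, which does not depend on the test pair. Then
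\begin{equation}\label{eq:three}
y(\cdot,x)-y(\cdot,x_1)=(r_x-r_{x_1})(\db v+\gamma v)+(s_x-s_{x_1})v .
\end{equation}

\smallskip
{\it Case 1: for some closed disc $K\subset\Omega^*$ and some $x\in(\max_KG,0)$, we have $s_x\ne s_{x_1}$ on a subset of $K$ of positive measure.}

Put $V=|v|e^{\psi/2}$. By Lemma \ref{lem:rem}, \eqref{eq:grad} and \eqref{eq:three}, there is a fixed set $K_0\subset K$ of positive measure with $\int_{K_0}V^2\le Ad$. Choose $r>0$ with $\{|z|\le r\}\subset\Omega$ and $3\pi r^2\le H$. Choose a smoothly bounded domain $W\Subset\Omega^*$ containing $K$ and $\{r/2\le|z|\le r\}$. Applying \eqref{eq:grad} to $\overline W$, we find a fixed $\gamma_W\in L^2(W)$ such that
$$|\nabla V|\le(|\db v|+|\partial_\psi v|)e^{\psi/2}\le|\gamma_W|V+V_1,\qquad \int_WV_1^2\le Ad .$$
For $\eps>\sqrt d$, the function $\ell=\log(1+V/\eps)$ therefore satisfies $\int_W|\nabla\ell|^2+\int_{K_0}\ell^2\le A$. By Poincar\'e's inequality, $\|\ell\|_{W^{1,2}(W)}\le A$. Trudinger's inequality \cite{Tru} implies that $\int_We^{2\ell}$ is bounded on bounded subsets of $W^{1,2}(W)$. Hence $\int_WV^2\le A\eps^2$, and letting $\eps\downarrow\sqrt d$ gives $\int_W|u|^2e^\psi\le Ad$.

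Take $\kappa\in C_c^\infty(\{|z|<r\})$ with $0\le\kappa\le1$ and $\kappa=1$ for $|z|\le r/2$. By Theorem \ref{thm:opt}, condition (d), and hence (c), holds on $\{|z|<r\}$ with constant $\pi r^2$. With $\rho(0)=|u(0)|^2e^{\psi(0)}$, we obtain
$$\frac{3\pi^2}H\rho(0)\le\mathcal E(\kappa u,\psi)\le2\mathcal E(u,\psi)+Ad=\frac{2\pi^2}H\rho(0)+(2+A)d .$$
So $d\ge c\rho(0)$ for a constant $c>0$ independent of the test pair. By Proposition \ref{prop:equiv}, $C(\varphi)<H$.

\smallskip
{\it Case 2: for every closed disc $K\subset\Omega^*$ and every $x\in(\max_KG,0)$, we have $s_x=s_{x_1}$ almost everywhere on $K$.}

Then $T_{\bar z}=\gamma T+s_{x_1}g$. Since $\partial T/\partial x=-g$ and $T(\cdot,0)=0$, it follows that for $\eps>0$
$$\db\int_{x_1}^0T^\eps dx=\eps\gamma\int_{x_1}^0T^\eps dx+s_{x_1}T(\cdot,x_1)^\eps$$
in the interior of $K$. As $\eps\to0$, the integral tends boundedly to the constant $-x_1$. Hence $s_{x_1}=0$, and $\db\log T(\cdot,x)=\gamma$ does not depend on $x$.

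For $x<x'<0$, the real function $\log T(\cdot,x)-\log T(\cdot,x')$ is therefore constant almost everywhere on the connected set $\{G<x\}$. Being a difference of subharmonic functions, it is constant everywhere there. Thus $T(z,x)/T(0,x)$ is independent of $x\in(G(z),0)$. Differentiating in $x$, we find
$$\Phi(z,x)=h(z)+\chi(x)\qquad(G(z)<x<0),$$
where $\chi=\Phi(0,\cdot)$ and $h$ is locally bounded and subharmonic. Letting $x\downarrow G(z)$ gives $\varphi=h+\chi(G)$ on $\Omega^*$, and hence on $\Omega$.

Finally, we show that $h$ is harmonic. Fix $z_0\ne0$, and take $t$ larger than the right derivative of $\chi$ at $G(z_0)$. Then
$$c:=\inf_{x<0}(\chi(x)-tx)=\inf_{G(z_0)<x<0}(\chi(x)-tx)<\chi(G(z_0))-tG(z_0).$$
Let $\tilde h$ be the Poisson modification of $h$ on a small disc centered at $z_0$. For small $\eps>0$, the function $(1-\eps)h+\eps\tilde h+c$ is a competitor for $\varphi_t$. On the other hand, $\varphi_t(z_0)\le\inf_x(\Phi(z_0,x)-tx)\le h(z_0)+c$. So $\tilde h(z_0)=h(z_0)$, and $h$ is harmonic near $z_0$. As $h$ is bounded near $0$, it is harmonic on $\Omega$. This is \eqref{eq:rigid}.
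\end{proof}

\section{Radial and nearly radial cases}\label{sec:radial}

We start with a criterion that bounds $C(\varphi)$ in terms of a single potential. Potentials of extremal functions were used in a related way by Hedenmalm \cite{Hed}.

\begin{proposition}\label{prop:eta}
Let $F\in\mathcal O(\Omega)$ have no zeros, with $F(0)=1$, and let $c>0$. Suppose that $\eta>0$ on $\Omega^*$, that $\eta+c\log|z|^2\in C^2(\Omega)$, and that
$$\eta_{z\bar z}=|F|^2e^{-\varphi},\qquad \eta\,\eta_{z\bar z}\le|\eta_z|^2\qquad\text{on }\Omega^* .$$
Then $C(\varphi)\le\pi c$.
\end{proposition}

\begin{proof}
The function $z\eta_z$ is $C^1$ on $\Omega$, has no zeros, and equals $-c$ at $0$. For a test pair $(u,\psi)$, put $v=uF/(z\eta_z)$. Then
$$k|\db u|^2=\frac{|\eta_z\db v+v\,\eta_{z\bar z}|^2}{\eta_{z\bar z}}\ge q_\eta(v).$$
By \eqref{eq:twist}, $\mathcal E(u,\psi)\ge(\pi/c)|u(0)|^2e^{\psi(0)}$. This is condition (c) with $C=\pi c$.
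\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:open}]
Put $\eps=\|p\|_{C^\gamma}$, $w_0=(1-|z|^2)^a$ and $m_0=\pi/(a+1)$. The Bergman projection of $L^2(\D,w_0)$ is
$$\Pi f(z)=\frac1{m_0}\int_\D\frac{f(\zeta)w_0(\zeta)}{(1-z\bar\zeta)^{a+2}} .$$
It is bounded on $C^\gamma(\overline\D)$. Indeed, subtracting the constant $f(z)$ and using $|\zeta-z|\le|1-z\bar\zeta|$ and \cite[Proposition 1.4.10]{Rud}, we get $|(\Pi f)'(z)|\le A\|f\|_{C^\gamma}(1-|z|)^{\gamma-1}$. This is the Hardy--Littlewood criterion for H\"older continuity.

For small $\eps$, a Neumann series solves $F_0+\Pi((e^{-p}-1)F_0)=1$. The solution is holomorphic, $F_0=1+O(\eps)$ uniformly, and $\Pi(e^{-p}F_0)=1$. Thus $F=F_0/F_0(0)$ satisfies
$$\int_\D f\,\bar Fe^{-\varphi}=m\,f(0)\qquad(f\in\mathcal O(\D)\cap L^2(w_0)),$$
with $m=m_0+O(\eps)$. It follows that $F$ is the minimum extension and $m=m(\varphi)$. The real function $\mu=|F|^2e^{-\varphi}-(m/m_0)w_0$ satisfies $|\mu|\le O(\eps)w_0$, and $\int f\mu=0$ for every bounded holomorphic $f$. Put
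$$\eta_0(z)=\frac1{a+1}\int_{|z|^2}^1(1-s)^{a+1}\frac{ds}s,\qquad \eta_1(z)=\frac1\pi\int_\D\log|z-\zeta|^2\mu(\zeta).$$
Off $0$ we have $\partial\db\eta_0=w_0$, and
$$|\partial\eta_0|=\frac{(1-|z|^2)^{a+1}}{(a+1)|z|},\qquad |z|^2\eta_0\le\frac{(1-|z|^2)^{a+2}}{(a+1)(a+2)}\le\eta_0 .$$
In particular,
\begin{equation}\label{eq:room}
\eta_0\,\partial\db\eta_0\le\frac{a+1}{a+2}\,|\partial\eta_0|^2 .
\end{equation}

Since $\mu$ is bounded and locally H\"older continuous, $\eta_1\in C^1(\C)\cap C^2(\D)$ and $\partial\db\eta_1=\mu$. Since $\mu$ annihilates bounded holomorphic functions, $\eta_1=0$ outside $\D$. For the same reason, for $z\in\D$,
$$\partial\eta_1(z)=\frac1\pi\int_\D\frac{\mu(\zeta)}{z-\zeta}\Big(\frac{1-|z|^2}{1-\bar z\zeta}\Big)^{2a+3}.$$
The substitution $\zeta=(z-\xi)/(1-\bar z\xi)$ gives
$$|\partial\eta_1(z)|\le O(\eps)(1-|z|^2)^{a+1}\int_\D\frac{w_0(\xi)}{|\xi|}.$$
Integrating along a radius from the boundary, we get $|\eta_1|\le O(\eps)(1-|z|^2)^{a+2}$.

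Hence $\eta_1$, $\partial\eta_1$ and $\partial\db\eta_1$ are bounded in modulus by $O(\eps)$ times the corresponding quantities for $\eta_0$. By \eqref{eq:room}, for small $\eps$ the function $\eta=(m/m_0)\eta_0+\eta_1$ satisfies the hypotheses of Proposition \ref{prop:eta} with $c=m/\pi$. Thus $C(\varphi)\le m(\varphi)$. The reverse inequality is in Theorem \ref{thm:main} (1).
\end{proof}

\begin{example}\label{ex}
For small $\eps>0$, define $\varphi$ on $\D$ by
$$e^{-\varphi}=(1-|z|^2)\big(1+\eps(1-2|z|^2)\re z\big).$$
Then $\varphi(0)=0$ and $\partial\db\varphi=(1-|z|^2)^{-2}+4\eps\re z+O(\eps^2)$. This is positive and not radial, so \eqref{eq:rigid} fails. The domain $\widetilde\Omega$ is a small smooth perturbation of the ball, hence strictly pseudoconvex. Since $\int_0^1s(1-s)(1-2s)\,ds=0$, we have $\int z^je^{-\varphi}=0$ for all $j\ge1$, so the minimum extension is the constant $1$. Theorems \ref{thm:main} and \ref{thm:open} give
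$$\frac\pi2=m(\varphi)=C(\varphi)<H(\varphi)\le\inf_{\widetilde G,\widetilde B}\int_{|w|<1}e^{\widetilde B(0,w)} .$$
\end{example}

Finally, let $\varphi$ be continuous and radial on $\D$, not necessarily subharmonic, with $\int_\D e^{-\varphi}<\infty$. Then $m(\varphi)=\int_\D e^{-\varphi}$. With $x=\log|z|^2$, put
$$\eta(x)=\int_x^0(s-x)\,e^{s-\varphi(e^{s/2})}\,ds .$$
Guan and Zhou \cite{GZ} prove the extension estimate with constant $\int_\D e^{-\varphi}$ for smooth weights satisfying $\eta\eta''<(\eta')^2$. The non-strict form of their condition is also necessary.

\begin{proposition}
We have $C(\varphi)=\int_\D e^{-\varphi}$ if and only if $\eta\eta''\le(\eta')^2$ on $(-\infty,0)$.
\end{proposition}

\begin{proof}
Sufficiency follows from Proposition \ref{prop:eta} with $F=1$. For necessity, take $0\le\omega\in C_c^\infty(-\infty,0)$ and put $L(x)=\int_{-\infty}^x(x-s)\omega(s)\,ds$. Apply Lemma \ref{lem:poles} to $\psi=-\eps L(x)$, $\nu=\eps\omega(x)/|z|^2$ and $u=U(x)$, where $\eps\ge0$, $U(0)=0$ and $U'\in C_c^\infty(-\infty,0)$. Here $k=1/\eta''$ and $C(\varphi)=\pi\int\eta''dx$. Letting $U'\to\eta''$ in $L^2(dx/\eta'')$, we obtain
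$$\int\eta''dx\le\int\Big(\eta''+\eps\,\omega\,\frac{(\eta')^2}{\eta''}\Big)e^{-\eps L}dx .$$
Equality holds at $\eps=0$. Differentiating there and using $\int L\eta''dx=\int\omega\eta\,dx$ gives
$$\int\omega\Big(\frac{(\eta')^2}{\eta''}-\eta\Big)dx\ge0 .$$
Since $\omega\ge0$ is arbitrary, $\eta\eta''\le(\eta')^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ber96} B. Berndtsson, {\it The extension theorem of Ohsawa--Takegoshi and the theorem of Donnelly--Fefferman}, Ann. Inst. Fourier {\bf 46} (1996), 1083--1094.

\bibitem{Ber98} B. Berndtsson, {\it Prekopa's theorem and Kiselman's minimum principle for plurisubharmonic functions}, Math. Ann. {\bf 312} (1998), 785--792.

\bibitem{Ber06} B. Berndtsson, {\it Subharmonicity properties of the Bergman kernel and some other functions associated to pseudoconvex domains}, Ann. Inst. Fourier {\bf 56} (2006), 1633--1662.

\bibitem{BL} B. Berndtsson and L. Lempert, {\it A proof of the Ohsawa--Takegoshi theorem with sharp estimates}, J. Math. Soc. Japan {\bf 68} (2016), 1461--1472.

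\bibitem{Blo} Z. B\l ocki, {\it Suita conjecture and the Ohsawa--Takegoshi extension theorem}, Invent. Math. {\bf 193} (2013), 149--158.

\bibitem{GM} Q. Guan and Z. Mi, {\it Concavity of minimal $L^2$ integrals related to multiplier ideal sheaves}, arXiv:2106.05089.

\bibitem{GZ} Q. Guan and X. Zhou, {\it A solution of an $L^2$ extension problem with an optimal estimate and applications}, Ann. of Math. {\bf 181} (2015), 1139--1208.

\bibitem{HTW} Y. He, J. Testorf and X. Wang, {\it Ross--Witt Nystr\"om correspondence and Ohsawa--Takegoshi extension}, arXiv:2311.03840.

\bibitem{Hed} H. Hedenmalm, {\it A factorization theorem for square area-integrable analytic functions}, J. Reine Angew. Math. {\bf 422} (1991), 45--68.

\bibitem{Hos} G. Hosono, {\it On sharper estimates of Ohsawa--Takegoshi $L^2$-extension theorem}, J. Math. Soc. Japan {\bf 71} (2019); arXiv:1708.08269.

\bibitem{Ina} T. Inayama, {\it $L^2$-extension indices, sharper estimates and curvature positivity}, Ann. Inst. Fourier {\bf 76} (2026).

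\bibitem{Ina2} T. Inayama, {\it Asymptotic expansions of $L^2$-extension indices and curvature positivity}, arXiv:2609.15088.

\bibitem{Kik} S. Kikuchi, {\it On sharper estimates of Ohsawa--Takegoshi $L^2$-extension theorem in higher dimensional case}, Manuscripta Math.; arXiv:2102.01911.

\bibitem{Kis} C. O. Kiselman, {\it The partial Legendre transformation for plurisubharmonic functions}, Invent. Math. {\bf 49} (1978), 137--148.

\bibitem{LX} Z. Liu and W. Xu, {\it Characterizations of Griffiths positivity, pluriharmonicity and flatness}, arXiv:2210.17361.

\bibitem{MV} J. D. McNeal and D. Varolin, {\it Analytic inversion of adjunction: $L^2$ extension theorems with gain}, Ann. Inst. Fourier {\bf 57} (2007), 703--718.

\bibitem{OT} T. Ohsawa and K. Takegoshi, {\it On the extension of $L^2$ holomorphic functions}, Math. Z. {\bf 195} (1987), 197--204.

\bibitem{RW} J. Ross and D. Witt Nystr\"om, {\it Harmonic discs of solutions to the complex homogeneous Monge--Amp\`ere equation}, Publ. Math. IH\'ES {\bf 122} (2015), 315--335.

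\bibitem{Rud} W. Rudin, {\it Function Theory in the Unit Ball of $\C^n$}, Springer, 1980.

\bibitem{Tru} N. S. Trudinger, {\it On imbeddings into Orlicz spaces and some applications}, J. Math. Mech. {\bf 17} (1967), 473--483.

\bibitem{WN} D. Witt Nystr\"om, {\it Canonical growth conditions associated to ample line bundles}, Duke Math. J. {\bf 167} (2018), 449--495.

\bibitem{XZ} W. Xu and X. Zhou, {\it Optimal $L^2$ extensions of openness type}, Math. Ann. (2024); arXiv:2202.04791.

\end{thebibliography}

\end{document}
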